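# Levi-spherical Schubert and Richardson varieties in all flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Levi-spherical Schubert varieties in every flag variety $G/P$ by one type-uniform length identity in the Weyl group. The result also covers projected Richardson varieties, arbitrary characteristic, and symmetrizable Kac–Moody groups. It follows from a structure theorem: the birational quotient of such a variety by a maximal unipotent subgroup of the Levi subgroup is an explicit Richardson variety. This gives the complexity and the weight lattice in all cases. For complex reductive groups we also prove that one finite set of forbidden patterns characterizes the Levi-spherical Schubert varieties in all $G/P$.

## 1. Introduction

### 1.1. The problem and previous results

Let a Levi subgroup $L\subseteq G$ act on a Schubert variety $X\subseteq G/P$. The *complexity* $c(X)$ is the least codimension of an orbit of a Borel subgroup of $L$, and $X$ is *spherical* if $c(X)=0$. Hodges–Lakshmibai [HL] and Hodges–Yong [HY] began the classification of the spherical $X$. Min [Mi] poses the problem for all $G/P$. The following cases were known.

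* **$L$ a torus:** Karuppuchamy [Ka]. For torus actions on Richardson varieties, see Tsukerman–Williams [TW] and Gao–Hodges [GH].
* **$P=B$:** Gao–Hodges–Yong [GHY1, GHY2] and Can–Saha [CS]. Gaetz [Ga] gave a pattern-avoidance criterion for $GL_n/B$ and the largest possible $L$. Gao–Hodges [GH] computed the complexity in $G/B$, and for a subclass of Schubert varieties in $G/P$.
* **$G=GL_n$:** Hodges–Lakshmibai [HL] for Grassmannians, and recently Min [Mi] for all $GL_n/P$, with a list of 23 patterns.
* **$X=G/P$:** the case-by-case classifications of spherical double flag varieties by Littelmann [Li], Magyar–Weyman–Zelevinsky [MWZ] and Stembridge [St]. Ponomareva [Po] extended these to complexity one.

Panyushev's method [Pa] reduces any given instance over $\mathbb C$ to a linear action, which must then be analysed. We solve the general problem with a closed formula.

### 1.2. Notation

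Let $G$ be a connected reductive group over an algebraically closed field $k$, or a symmetrizable Kac–Moody group over $k=\mathbb C$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, with roots $\Phi$ and Weyl group $(W,S)$.

Fix $I,J\subseteq S$ with $W_I$ finite. Let $L\supseteq T$ be the Levi subgroup of $P_I$, and put $U_I=U\cap L$ and $B_I=TU_I$. Write ${}^IW$ and $W^J$ for the minimal representatives of $W_I\backslash W$ and $W/W_J$.

Put $C_w=BwB/B$ and $C^x=B^-xB/B$. The Richardson variety $R_{x,w}=\overline{C^x}\cap\overline{C_w}$ is nonempty exactly when $x\le w$. It is then irreducible of dimension $\ell(w)-\ell(x)$, with dense open subset $R^\circ_{x,w}=C^x\cap C_w$ (see [De, KLS], and [Ku] for Kac–Moody groups).

For $w\in W^J$ and $x\le w$, the *projected Richardson variety* $\Pi_{x,w}$ is the image of $R_{x,w}$ in $G/P_J$. This class contains all Richardson varieties in $G/P_J$ and all positroid varieties. **The Schubert varieties are the case $x=e$.** We identify $C_w$ with its isomorphic image in $G/P_J$.

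The variety $\Pi_{x,w}$ is $B_I$-stable exactly when $x\in{}^IW$ (Lemma 2.1), so every $L$-stable one satisfies this condition. We use the words complexity and spherical for all $B_I$-stable $\Pi_{x,w}$. For reductive $G$ these varieties are normal [KLS].

### 1.3. Results

**Theorem A (slice theorem).** *Let $x\in{}^IW$, $w\in W^J$, $x\le w$, and $X=\Pi_{x,w}$. The set $\{g\in W_Ix: g\le w\}$ has a greatest element $y=vx$, with $v\in W_I$. The action map*
$$(U\cap vU^-v^{-1})\times R^\circ_{y,w}\longrightarrow X$$
*is an isomorphism onto a dense open $B_I$-stable subset. Every point of $R^\circ_{y,w}$ has stabilizer $U_I\cap vUv^{-1}$ in $U_I$. In particular, restriction is a $T$-equivariant isomorphism $k(X)^{U_I}\cong k(R_{y,w})$.*

The existence of $y$ is known [OR, Ma], and our proof recovers it. When $x=e$, one obtains $y$ from a reduced word for $w$ by deleting the letters outside $I$ and taking the Demazure product of the rest.

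Fix a reduced word $w=s_{i_1}\cdots s_{i_l}$. Put $y_l=y$ and $y_{j-1}=\min(y_j,y_js_{i_j})$, so that $y_0=e$. For each $j$ with $y_{j-1}=y_j$, record the root $y_j(\alpha_{i_j})$. In increasing order of $j$, this gives roots $\beta_1,\dots,\beta_m$, where $m=\ell(w)-\ell(y)$.

For $g\in W$, let $\ell_R(g)$ be the rank of $g-1$ on the character lattice of $T$. For finite $W$ this is the reflection length [Ca]. In $S_n$ it is $n$ minus the number of cycles.

**Theorem B (classification).** *In the setting of Theorem A, the weights of $B_I$-eigenfunctions in $k(X)$ form the lattice $\Lambda=\sum_j\mathbb Z\beta_j$, and*
$$c(X)=\ell(w)-\ell(y)-\operatorname{rank}\Lambda .$$
*Moreover,*
$$\boxed{X\text{ is spherical}\iff \ell(w)-\ell(y)=\ell_R(y^{-1}w).}$$

For an $L$-stable Schubert variety in $G/B$, the element $y$ is the longest element of $W_I$. The identity then says that $y^{-1}w$ is a product of distinct simple reflections, which is the theorem of [GHY2, CS].

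The obstacle to passing from $G/B$ to $G/P$, noted in [GH, Mi], is that the birational lift $\overline{C_w}$ need not be $L$-stable. It is always $B_I$-stable, and our induction uses only this weaker property.

We now turn to patterns. Let $G$ be complex reductive and let $X=\Pi_{e,w}$ be $L$-stable. Choose dominant real coweights $\lambda,\nu$ with stabilizers $W_I,W_J$, and put $\mu=-w\nu$. Define
$$\Phi_0=\{\alpha\in\Phi:\alpha(\lambda)=\alpha(\mu)=0\},\qquad \Psi=\{\alpha\in\Phi:\alpha(\lambda)>0,\ \alpha(\mu)>0\}.$$

Conversely, any pair $(\lambda,\mu)$ determines $I$, $J$ and a double coset $W_IwW_J$, hence a Levi-stable Schubert variety. If $E$ is a subspace spanned by roots, restricting $(\lambda,\mu)$ to $\Phi\cap E$ therefore gives a Levi-stable Schubert variety for a group of semisimple rank $\dim E$. We call it a *pattern* of $X$. For $I=J=\emptyset$ these are the patterns of Billey–Postnikov [BP].

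Call a subspace $E\subseteq\mathbb R\Phi$ *overfull* if
$$|\Psi\cap E|>\tfrac12|\Phi_0\cap E|+\dim E .$$

**Theorem C (pattern avoidance).** *For $G$ complex reductive and $X$ an $L$-stable Schubert variety in $G/P_J$, the following are equivalent.*

1. *$X$ is spherical.*
2. *No subspace is overfull.*
3. *No subspace of dimension at most $8$ is overfull.*
4. *Every pattern of $X$ of rank at most $8$ is spherical.*

*If all simple factors of $G$ are classical, $8$ can be replaced by $6$, and $6$ is optimal.*

There are finitely many patterns of rank at most $8$, so one finite forbidden set works for all $G$, $P$ and $L$. We do not claim that $8$ is optimal. Corollary 7.1 extends Gaetz's theorem on the largest Levi subgroup to all Weyl groups.

## 2. Proof of the slice theorem

Let $Q=Q_u\rtimes L$ be the parabolic subgroup opposite to $P_I$. Its orbits on $G/B$ are
$$O_x=QxB/B=\bigsqcup_{a\in W_I}C^{ax},\qquad x\in{}^IW.$$
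For $x\in{}^IW$ and any $w\ge x$, put $Y_{x,w}=O_x\cap C_w$. This is a dense open subset of $R_{x,w}$. It is $B_I$-stable because $B_I\subseteq Q\cap B$.

If $w\in W^J$, the preimage in $\overline{C_w}$ of the cell $BwP_J/P_J$ is $C_w$. Hence $R_{x,w}\cap C_w$ is identified with the open subset $\Pi_{x,w}\cap BwP_J/P_J$ of $\Pi_{x,w}$. It therefore suffices to prove Theorem A with $Y_{x,w}$ in place of $X$.

**Lemma 2.1.** *Let $w\in W^J$ and $x\le w$. Then $\Pi_{x,w}$ is $B_I$-stable if and only if $x\in{}^IW$.*

*Proof.* If $x\in{}^IW$, then $\Pi_{x,w}$ is the closure of $Y_{x,w}$. Conversely, suppose $\Pi_{x,w}$ is $B_I$-stable. Then so are $R_{x,w}\cap C_w$ and its closure $R_{x,w}$. If $rx<x$ for some $r\in I$, the closure of $U_{\alpha_r}xB/B$ contains $rxB$, which is not in $R_{x,w}$. So $x\in{}^IW$. ∎

### 2.1. A retraction

Identify $L/B_I$ with $LB/B=\bigsqcup_{a\in W_I}C_a$. Define
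$$\pi:G/B\to L/B_I,\qquad \pi(qhxB)=hB\quad(q\in Q_u,\ h\in L,\ x\in{}^IW).$$

This map is well defined and is a morphism on each $O_x$. To see this, embed $G/B$ in the projective space of a highest weight module, and let $\xi$ be a vector over $xB$. Choose a cocharacter $\eta$ that vanishes on the simple roots in $I$ and is positive on the others. Then $qh\xi$ equals $h\xi$ plus vectors of smaller $\eta$-weight. So $qhxB\mapsto hxB$ is a linear projection. Finally, $LxB/B\cong L/B_I$ because $x\in{}^IW$.

The map $\pi$ is $Q$-equivariant, where $Q$ acts on $L/B_I$ through $L$. In particular,
$$\pi(C^{ax})\subseteq C^a\qquad(a\in W_I).\tag{1}$$

For $s\in S$, an *$s$-line* is a fibre of $G/B\to G/P_s$. An $s$-line meeting $C_g\cup C_{gs}$, where $g<gs$, has one point in $C_g$ and all its other points in $C_{gs}$.

For $x\in{}^IW$, Deodhar's lemma says that either $xs\in{}^IW$, or $xs=rx>x$ with $r\in I$.

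**Lemma 2.2.** *Let $D$ be an $s$-line meeting $O_x$.*

1. *If $xs=rx$ with $r\in I$, then $D\subseteq O_x$, and $\pi$ maps $D$ bijectively onto an $r$-line.*
2. *If $xs\in{}^IW$, write $\{x,xs\}=\{x_-<x_+\}$. Then one point of $D$ lies in $O_{x_+}$, the others lie in $O_{x_-}$, and $\pi$ is constant on $D$.*

*Proof.* By $Q$-equivariance we may assume $D=xP_s/B$.

In case 1 we have $x\alpha_s=\alpha_r$. So $D$ is the orbit of $xB$ under the rank one subgroup of $L$ attached to $r$, and the claim follows.

In case 2, the root $\gamma=x_-\alpha_s$ is positive and is not a root of $L$, so $U_{-\gamma}\subseteq Q_u$. Now use $D=U_{-\gamma}x_-B/B\,\sqcup\,\{x_+B\}$. ∎

### 2.2. Generic stabilizers

**Proposition 2.3.** *Let $x\in{}^IW$ and $w\ge x$. For all $z$ in some dense open subset of $Y_{x,w}$, the points $z$ and $\pi(z)$ have the same stabilizer in $U_I$.*

*Proof.* By equivariance, we need only show that if $z$ is general and $u\in U_I$ fixes $\pi(z)$, then $u$ fixes $z$. We will use the fact that a unipotent automorphism of $\mathbb P^1$ with two fixed points is the identity.

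We induct on $\ell(w)$. The case $w=e$ is trivial. Write $w=w's>w'$. For $z\in C_w$, let $D$ be the $s$-line through $z$, and let $z'=p(z)$ be its unique point in $C_{w'}$. The morphism $p:C_w\to C_{w'}$ is $B$-equivariant, with fibres $D\setminus\{z'\}$. By the lifting property, $\min(x,xs)\le w'$.

*Case 1: $xs<x$.* Then $xs\in{}^IW$. By Lemma 2.2, $z$ is the only point of $D\cap O_x$, and $z'\in O_{xs}$. So $p:Y_{x,w}\to Y_{xs,w'}$ is an injection between irreducible varieties of equal dimension, hence dominant.

Let $z$ be general and let $u$ fix $\pi(z)=\pi(z')$. By induction $u$ fixes $z'$. It therefore preserves $D$, and fixes $D\cap O_x=\{z\}$.

*Case 2: $xs>x$ and $xs\in{}^IW$.* Over each $z'\in Y_{x,w'}$, the fibre of $p$ in $Y_{x,w}$ is a line minus two points. By dimension, the preimage of any dense open subset of $Y_{x,w'}$ is dense in $Y_{x,w}$. So for general $z$, the point $z'$ is a general point of $Y_{x,w'}$.

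If $u$ fixes $\pi(z)=\pi(z')$, then by induction it fixes $z'$ and preserves $D$. It also fixes the point $D\cap O_{xs}$, which differs from $z'$. Hence it fixes $D$ pointwise.

*Case 3: $xs=rx$ with $r\in I$.* Here $Y_{x,w}=p^{-1}(Y_{x,w'})$. Since $Y_{x,w}$ is irreducible, there is $v\in W_I$ such that $\pi(z)\in C_v$ for general $z$, and $\pi(Y_{x,w})\subseteq\overline{C_v}$.

For general $z$, the $r$-line $\pi(D)$ meets $C_v$ and lies in $\overline{C_v}$. Therefore $vr<v$, and $\pi(D)$ has exactly one point in $C_{vr}$.

Let $u$ fix $\pi(z)$. Then $u$ preserves $\pi(D)$ and fixes its point in $C_{vr}$, so it fixes $\pi(D)$ pointwise. In particular it fixes $\pi(z')$. By induction it fixes $z'$, and so preserves $D$. Since $\pi$ is injective on $D$, it fixes $z$. ∎

### 2.3. Proof of Theorem A

Put $Y=Y_{x,w}$. Let $v\in W_I$ be the element for which $\Omega=Y\cap\pi^{-1}(C_v)$ is dense in $Y$. Then $\pi(Y)\subseteq\overline{C_v}$, and $\Omega$ is open and $B_I$-stable.

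If $a\in W_I$ and $ax\le w$, then by (1) the nonempty set $R^\circ_{ax,w}\subseteq Y$ maps into $C^a\cap\overline{C_v}$. Hence $a\le v$.

Since $C^v\cap\overline{C_v}=\{vB\}$, (1) also gives
$$Y\cap\pi^{-1}(vB)=C^{vx}\cap C_w .$$
The left side is nonempty because $B_I$ is transitive on $C_v$. So $y=vx$ is the greatest element of $W_Ix$ below $w$, and the fibre is $R^\circ_{y,w}$.

The group $H=U\cap vU^-v^{-1}$ lies in $U_I$, and its orbit map onto $C_v$ is an isomorphism. By equivariance of $\pi$, the action map $H\times R^\circ_{y,w}\to\Omega$ is an isomorphism.

The stabilizer of $vB$ in $U_I$ is $N=U_I\cap vUv^{-1}$. The set of $z$ having the same stabilizer as $\pi(z)$ is $U_I$-stable, and it is dense by Proposition 2.3. So it meets $R^\circ_{y,w}$ in a dense subset. Since fixed loci are closed, $N$ fixes all of $R^\circ_{y,w}$.

Finally, $U_I=HN$. So the $U_I$-orbits in $\Omega$ are exactly the sets $H\times\{z\}$, and the statement about invariant functions follows. ∎

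## 3. Proof of Theorem B

The next lemma describes Deodhar's open torus [De]. Its weights also appear in [GH].

**Lemma 3.1.** *The variety $R^\circ_{y,w}$ has a dense open $T$-stable subset isomorphic to $(k^\times)^m$, on which $T$ acts through the characters $-\beta_1,\dots,-\beta_m$.*

*Proof.* We prove this for all $y\le w$ by induction on $\ell(w)$, using the map $p$ above and Lemma 2.2 with $I=\emptyset$. A point $z'\in C^g$ can be written uniquely as $n(z')gB$ with $n(z')\in U^-\cap gU^-g^{-1}$.

If $ys<y$, then $z'\mapsto n(z')yB$ is an isomorphism $R^\circ_{ys,w'}\to R^\circ_{y,w}$, inverse to $p$.

If $ys>y$, put $\beta=y\alpha_s$ and let $u_{-\beta}$ parametrize $U_{-\beta}$. Then
$$R^\circ_{y,w'}\times k^\times\to R^\circ_{y,w},\qquad (z',t)\mapsto n(z')\,u_{-\beta}(t)\,yB$$
is an isomorphism onto the open subset where $p(z)\in C^y$. Both maps are $T$-equivariant. ∎

By Theorem A and Lemma 3.1, $k(X)^{U_I}=k(t_1,\dots,t_m)$, where $t_j$ has weight $\beta_j$. So the weight lattice is $\Lambda$. The general $B_I$-orbit in $X$ has the same codimension as a $T$-orbit in $(k^\times)^m$, namely $m-\operatorname{rank}\Lambda$. In particular, $X$ is spherical exactly when the $\beta_j$ are linearly independent.

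Put $w_j=s_{i_1}\cdots s_{i_j}$. If $y_{j-1}\ne y_j$, then $w_jy_j^{-1}=w_{j-1}y_{j-1}^{-1}$. Otherwise $w_jy_j^{-1}=w_{j-1}y_{j-1}^{-1}s_\beta$, where $\beta$ is the root recorded at step $j$. Hence
$$g:=wy^{-1}=s_{\beta_1}\cdots s_{\beta_m}.$$

We finish with Carter's argument [Ca]. For a weight $\chi$,
$$\chi-g\chi=\sum_j\langle s_{\beta_{j+1}}\cdots s_{\beta_m}\chi,\ \beta_j^\vee\rangle\,\beta_j .$$
If the $\beta_j$ are dependent, this gives $\ell_R(g)<m$.

If they are independent, descending induction on $j$ shows that $g\chi=\chi$ exactly when all $\langle\chi,\beta_j^\vee\rangle$ vanish. The coroots $\beta_j^\vee$ are also independent, by symmetrizability, so $\ell_R(g)=m$. Since $g$ is conjugate to $y^{-1}w$, Theorem B follows. ∎

**Example.** The Lagrangian Grassmannian of $Sp_6$ has $w=s_3s_2s_1s_3s_2s_3$, with $\alpha_3$ long.

* For $I=\{1,2\}$ we get $y=s_2s_1s_2$ and $y^{-1}w=-1$. Both sides of the identity equal $3$, so the action is spherical.
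* For $I=\{1,3\}$ we get $y=s_1s_3$ and the roots $\alpha_3,\alpha_2,\alpha_3,\alpha_1+\alpha_2$. The complexity is $1$.

## 4. Consequences

In this section $G$ is reductive. The numbers in Theorem B depend only on the Coxeter system and its reflection representation. So the complexity is independent of the characteristic, and is the same in types $B_n$ and $C_n$.

**Corollary 4.1.** *Let $X=\Pi_{e,w}$ be $L$-stable. The $G$-variety $G/(P_I\cap wP_Jw^{-1})$ has complexity $\ell(w)-\ell(y)-\operatorname{rank}\Lambda$. For $w$ the longest element of $W^J$, this is the complexity of $G/P_I\times G/P_J$.*

*Proof.* The homogeneous space is open in $G\times^{P_I}X$. The part of $G\times^{P_I}X$ over the open $B^-$-orbit of $G/P_I$ is $Q_u\times X$. Its $B^-$-orbits correspond, preserving codimension, to the $(B^-\cap L)$-orbits in $X$. Since $B^-\cap L$ is conjugate to $B_I$ in $L$, Theorem B applies. ∎

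Every intersection of two parabolic subgroups is conjugate to one of these groups. So Theorem B decides which such intersections are spherical subgroups. It also replaces the lists of spherical double flag varieties by one identity.

The relation between complexity and growth of multiplicities is standard [Ti]. With Theorem B it gives the following.

**Corollary 4.2.** *Let $k=\mathbb C$, let $X=\Pi_{e,w}$ be $L$-stable, and let $\chi$ be a dominant weight with stabilizer $W_J$. Put $c=\ell(w)-\ell(y)-\operatorname{rank}\Lambda$. The largest multiplicity of a simple $L$-module in the Demazure module $V_w(n\chi)$ is $\Theta(n^c)$. All these modules are multiplicity-free if and only if $\ell(w)-\ell(y)=\ell_R(y^{-1}w)$.*

*Proof.* The homogeneous coordinate ring of $X$ is $A=\bigoplus_n V_w(n\chi)^*$, and it is generated by $A_1$. Trivialize the line bundle over $C_w$ by the extremal coordinate dual to the weight $w\chi$.

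Elements of $A_n$ then restrict to Laurent polynomials in $t_1,\dots,t_m$ with exponents of size $O(n)$. By Theorem A, restriction is injective on $A_n^{U_I}$. For a fixed weight, the exponents lie in one coset of a lattice of rank $c$. So multiplicities are $O(n^c)$, and are at most $1$ if $c=0$.

Conversely, choose algebraically independent $f_1,\dots,f_c\in\mathbb C(X)^{B_I}$. For some $d\geq1$, the $B_I$-stable space $\{h\in A_d: hf_i\in A_d\text{ for all }i\}$ is nonzero, so it contains a $B_I$-eigenvector $h$. Choose an eigenvector $h_1\in A_1$, and write $n=qd+r$ with $0\le r<d$. The products of $h_1^rh^q$ with the monomials of degree at most $q$ in the $f_i$ are $\binom{q+c}{c}$ independent eigenvectors of the same weight in $A_n$. ∎

## 5. Sphericality and overfull subspaces

From now on $G$ is complex reductive and $X=\Pi_{e,w}$ is $L$-stable. Let $M\supseteq T$ be the connected reductive subgroup with roots $\Phi_0$, and put $B_M=B\cap M$. Consider the $M$-module $V=\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha$. The next lemma is the reduction of [Pa], applied to $X$.

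**Lemma 5.1.** *$X$ is $L$-spherical if and only if $V$ is $M$-spherical.*

*Proof.* The group $P'=L\cap wP_Jw^{-1}$ is parabolic in $L$, with Levi subgroup $M$. The open orbit $P_IwP_J/P_J$ of $X$ is $L\times^{P'}F$, where
$$F=R_u(P_I)\big/\big(R_u(P_I)\cap wP_Jw^{-1}\big).$$
The exponential map gives an $M$-equivariant isomorphism $V\to F$.

Let $N'$ be the unipotent radical of the parabolic subgroup of $L$ opposite to $P'$. Then $N'\times F$ is open in $X$. The Borel subgroup $N'B_M$ of $L$ has a dense orbit there exactly when $B_M$ has one in $F$. ∎

**Proposition 5.2.** *$V$ is spherical if and only if no subspace is overfull.*

*Proof.* For a subtorus $A\subseteq T$, let $E_A$ be the span of the characters trivial on $A$. Then
$$\dim V^A=|\Psi\cap E_A|,\qquad \dim\mathfrak b_M^A-\dim A=\tfrac12|\Phi_0\cap E_A|+\dim E_A.\tag{2}$$

Suppose $V$ is spherical. We use a fixed-point dimension count, as in [Du]. By Brion and Vinberg [Br, Vi], $B_M$ has finitely many orbits on $V$. One of them contains a dense open subset of $V^A$. For $z$ in this subset,
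$$V^A\subseteq(\mathfrak b_Mz)^A=\mathfrak b_M^Az .$$
Since $A$ fixes $z$, (2) shows that $E_A$ is not overfull. If any subspace $E$ were overfull, the span of $\Phi\cap E$ would be too, and that span has the form $E_A$.

Suppose $V$ is not spherical. We use the local structure theorem ([BLV], [Kn, §2], [Ti, §4]). It gives a parabolic subgroup $P''=P''_u\rtimes L''$ of $M$ containing $B_M$, with $T\subseteq L''$, and an $L''$-stable locally closed subvariety $Z\subseteq V$, such that:

* $P''_u\times Z\to V$ is an open embedding;
* $[L'',L'']$ acts trivially on $Z$.

Let $A$ be the identity component of the kernel of the action of $T$ on $Z$. General $T$-orbits in $Z$ have dimension $\dim T/A$. They are not dense, so $\dim Z>\dim E_A$.

The torus $A$ contains the connected centre of $G$, so $E_A\subseteq\mathbb R\Phi$. It also contains the images of the coroots of $L''$, so no root of $L''$ lies in $E_A$. Hence $\dim(P''_u)^A=\frac12|\Phi_0\cap E_A|$. Since $V^A$ contains $(P''_u)^A\times Z$, the subspace $E_A$ is overfull. ∎

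This proves (1)⇔(2) in Theorem C. Applying that equivalence to each pattern gives (3)⇔(4). It remains to bound the dimension of a minimal overfull subspace.

An element of a Weyl group is *Boolean* if it is a product of distinct simple reflections. The inversions of an element span the same space as the simple roots in its support. So an element is Boolean exactly when its inversions are linearly independent. Gao and Hänni [GHä] proved that every non-Boolean element contains a non-Boolean Billey–Postnikov pattern of rank at most $4$.

**Lemma 5.3.** *If $\Phi_0\cap E=\emptyset$ and $\Psi\cap E$ is linearly dependent, then $E$ contains an overfull subspace of dimension at most $4$.*

*Proof.* For small $\delta>0$, both $\lambda-\delta\mu$ and $\mu-\delta\lambda$ are regular on $\Phi\cap E$, and $\Psi\cap E$ is the set of its roots that are positive on both. So $\Psi\cap E$ is an inversion set. By [GHä], $\Psi\cap E'$ is dependent for some $E'\subseteq E$ of dimension at most $4$. The span of $\Psi\cap E'$ is overfull. ∎

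## 6. Minimal overfull subspaces

Let $E$ be a minimal overfull subspace. It is spanned by roots. The system $\Phi\cap E$ is irreducible, because both sides of the defining inequality are additive over components.

If $\Phi\cap E$ lies in an exceptional component of $\Phi$, then $\dim E\le8$. Otherwise $\Phi\cap E$ is classical. Replacing $\Phi$ by $\Phi\cap E$, we obtain the bounds in Theorem C from the following.

**Proposition 6.1.** *Let $\Phi$ have type $A_n$, $B_n$, $C_n$ or $D_n$. If $\mathbb R\Phi$ is overfull and no proper subspace is, then $n\le6$.*

*Proof.* Suppose $n\ge7$. Then no subspace of dimension at most $6$ is overfull.

**The graph.** Use standard coordinates $\varepsilon_i$, and attach to coordinate $i$ the point $p(i)=(\varepsilon_i(\lambda),\varepsilon_i(\mu))\in\mathbb R^2$. Write $p\succ0$ if both entries of $p$ are positive.

In types $B,C,D$, change signs of coordinates so that each $p(i)$ is zero, *positive* ($p\succ0$), or *neutral* ($p\neq0$ and $p_1\ge0\ge p_2$). Let $n_0$ be the number of *zero coordinates*, those with $p(i)=0$.

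The vertices of a multigraph $\Gamma$ are the nonzero values $p(i)$; in type $A$, take all values. The *size* $d_p$ of a vertex $p$ is the number of $i$ with $p(i)=p$. Call $p$ *big* if $d_p\ge2$. Join distinct vertices $p,q$ by

* a *minus edge* if $p-q\succ0$ or $q-p\succ0$;
* a *plus edge* if $p+q\succ0$ and the type is not $A$.

Every plus edge has a positive endpoint, and any two positive vertices are joined by a plus edge. Degrees count edges, and a double edge counts as a cycle.

An edge $pq$ accounts for $d_pd_q$ roots of $\Psi$. The remaining roots of $\Psi$ occur in types $B,C,D$ and are attached to positive vertices $p$. With $p(i)=p$, they are

* $\varepsilon_i+\varepsilon_j$, where $j\ne i$ and $p(j)=p$;
* $\varepsilon_i\pm\varepsilon_j$, where $p(j)=0$;
* $\varepsilon_i$ in type $B$, and $2\varepsilon_i$ in type $C$.

Call $p$ *special* if it carries such a root, and *ordinary* otherwise. The set $\Phi_0$ consists of the roots $\varepsilon_i-\varepsilon_j$ with $p(i)=p(j)$ and the roots supported on zero coordinates.

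We write $[a;b,c]$ for a set of $a$ roots of $\Psi$ whose span contains at most $b$ pairs $\pm\alpha$ from $\Phi_0$ and has dimension at most $c$. No such set exists when $a>b+c$ and $c\le6$.

**Step 1: general constraints.** The graph $\Gamma$ is nonempty and connected. Indeed, if it were disconnected, $\Psi\cup\Phi_0$ would lie in the union of two independent proper subspaces, one of which would be overfull. (Here the zero coordinates are grouped with the positive vertices.)

Deleting one coordinate of $p$ lowers the dimension by one and removes $d_p-1$ pairs from $\Phi_0$. The resulting hyperplane is not overfull, so at least $d_p+1$ roots of $\Psi$ involve that coordinate. In particular,
$$\sum_{\text{edges }pq}d_q\ \ge\ d_p+1\qquad\text{for ordinary }p.\tag{3}$$

The following configurations cannot occur.

* **(a)** A big vertex of degree at least $3$. Use three of its edges, two of its coordinates, and one coordinate of each neighbour. This gives $[6;1,4]$.
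* **(b)** Adjacent big vertices, both of degree at least $2$. Use two coordinates of each. A double edge between them gives $[8;2,4]$. Otherwise take one further edge at each, with one coordinate at its other end, to get $[8;2,5]$.
* **(c)** A path of three vertices of sizes at least $2,3,2$. This gives $[12;5,6]$.

Choose one coordinate from each vertex. By Lemma 5.3, the resulting roots, one for each edge, are independent. The roots along a cycle are dependent when it has an even number of plus edges. So $\Gamma$ has at most one cycle, and such a cycle has an odd number of plus edges.

**Step 2: special vertices.** We claim that there is at most one special vertex $h$, and that if it exists then one of the following holds.

* **(I)** The type is $B$, $C$, or $D$ with $n_0>0$; moreover $d_h=1$ and $\Gamma$ is a tree.
* **(II)** The type is $D$ with $n_0=0$, and $d_h=2$.

First consider the types in (I), where special means positive. Choose one coordinate from each vertex and, in type $D$, one zero coordinate. The roots of $\Psi$ supported on these are independent by Lemma 5.3.

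Two positive vertices would give three such roots on two coordinates in types $B,C$, or four on three coordinates in type $D$. So there is at most one. If there is one, counting roots shows that $\Gamma$ has fewer edges than vertices, so it is a tree.

Suppose this vertex $h$ is big. Two of its coordinates and a zero coordinate give $[7;2,3]$ in types $B,C$ and $[5;1,3]$ in type $D$. So $n_0=0$ and the type is $B$ or $C$. An edge at $h$ would now give $[5;1,3]$. Hence $d_h=n$ and $|\Psi|=\binom{n+1}2=\frac12|\Phi_0|+n$, so $\mathbb R\Phi$ is not overfull. Thus $d_h=1$.

Now consider type $D$ with $n_0=0$, where special means positive and big. Two special vertices, containing coordinates $1,2$ and $3,4$ respectively, would give the roots
$$\varepsilon_1+\varepsilon_2,\quad \varepsilon_3+\varepsilon_4,\quad \varepsilon_1+\varepsilon_3,\quad \varepsilon_2+\varepsilon_4,$$
which form a $[4;0,3]$. So there is at most one special vertex $h$.

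Suppose $d_h\ge3$. Two edges at $h$ would give $[9;3,5]$. The deletion argument of Step 1 gives $\sum_{\text{edges }hq}d_q\ge2$. So $h$ has exactly one edge, and it leads to a big vertex $q$. Another edge at $q$ would give $[11;4,6]$, and $d_h\ge4$ would give $[14;7,6]$. So $\Gamma$ has only the vertices $h,q$, with $d_h=3$, and $d_q=2$ by (3). Then $n=5$, a contradiction. This proves the claim.

**Step 3: leaves.** We claim that every ordinary leaf $p$ has size $1$ and is adjacent to a special vertex as in (II).

Its neighbour $q$ has $d_q>d_p$ by (3). If $q$ is special, the claim follows from Step 2.

Suppose $q$ is ordinary. By (3) and (a), $q$ has exactly one other edge. It leads to a vertex $r$ with $d_r\ge d_q+1-d_p\ge2$. By (b), $r$ is a leaf, so $\Gamma$ is the path $p,q,r$.

* If $r$ is ordinary, then $d_q>d_r\ge2$ and $d_p\ge d_q+1-d_r\ge2$.
* If $r$ is special, then $d_r=2$ and $d_q=d_p+1$. So $n=2d_p+3\ge7$, which gives $d_p\ge2$ and $d_q\ge3$.

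Both cases contradict (c).

**Step 4: $\Gamma$ is not a tree.** Suppose $\Gamma$ is a single vertex. It is special by (3). In case (II), $n=2$. In case (I), $|\Psi|\le2n-1$ and $\frac12|\Phi_0|\ge(n-1)(n-2)$, so $\mathbb R\Phi$ is not overfull.

A larger tree has at least two leaves, one of them ordinary. By Step 3 we are in case (II), and every leaf is $h$ or a neighbour of $h$ of size $1$. Since $h$ has degree at most $2$ by (a), we get $n\le4$, a contradiction.

**Step 5: $\Gamma$ has no cycle.** A cycle has a plus edge, hence a positive vertex. By Step 2, the type is $D$ and $n_0=0$.

Suppose first that $\Gamma$ has no leaf, so that it is a cycle. By (b) and (3), all ordinary vertices have size $1$. If there is no special vertex, then $|\Psi|=n$ and $\mathbb R\Phi$ is not overfull.

Otherwise let $i,j$ be the two coordinates of $h$. Use $i$ for one edge at $h$ and $j$ for the other, and add the root $\varepsilon_i+\varepsilon_j$. This gives $n$ roots of $\Psi$ forming a cycle on the $n$ coordinates, with an even number of plus edges. They lie in a hyperplane $\sum_t\pm x_t=0$. This hyperplane contains $\varepsilon_i+\varepsilon_j$, so it does not contain $\varepsilon_i-\varepsilon_j$. It is therefore overfull, contrary to minimality.

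Suppose finally that $\Gamma$ has a leaf. By Step 3, $h$ exists and is either a leaf or adjacent to one. Since its degree is at most $2$, it lies on no cycle.

All other positive vertices are adjacent to $h$, so the cycle contains exactly one positive vertex $r$. By parity, one of the two cycle edges at $r$ is a plus edge and the other is a minus edge. Thus $r+a\succ0$ and $r-b\succ0$ for neutral vertices $a,b$ on the cycle.

There is no double edge between $h$ and $r$, so $r-h\not\succ0$. If $h_2\ge r_2$, then $h+a\succ0$. If $h_1\ge r_1$, then $h-b\succ0$. Either edge puts $h$ on a cycle, a contradiction.

Steps 4 and 5 contradict the connectedness of $\Gamma$. So $n\le6$. ∎

To see that $6$ is optimal, take the path with sizes $2,3,2$ in type $A_6$. A minimal overfull subspace has irreducible root system, so it comes from a subset of the coordinates, with sizes $(a,b,c)\le(2,3,2)$. It is overfull when
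$$b(a+c)>\tbinom a2+\tbinom b2+\tbinom c2+a+b+c-1.$$
For a nonempty subset this holds only at $(2,3,2)$. This completes the proof of Theorem C. ∎

## 7. Maximal sphericality in all types

Following [HY], a Schubert variety $\overline{C_w}\subseteq G/B$ is *maximally spherical* if it is spherical when $I$ is the whole left descent set of $w$. For $S_n$, Gaetz [Ga] characterized this property by 21 patterns.

**Corollary 7.1.** *There is a finite set of Billey–Postnikov patterns whose avoidance characterizes maximal sphericality in every finite Weyl group.*

*Proof.* Here $\Phi_0=\emptyset$, and $\Psi=\Psi(w)$ consists of the left inversions of $w$ outside $\Phi_I$. Equivalently, it consists of the inversions that are sums of positive roots, at least one of which is not an inversion. By Lemma 5.1, maximal sphericality means that $\Psi(w)$ is linearly independent.

A pattern $w'$ of $w$ in $E$ has as its inversions those of $w$ lying in $E$. So $\Psi(w')\subseteq\Psi(w)$, and maximal sphericality passes to patterns.

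If $\Psi(w)$ is dependent, Lemma 5.3 gives a dependent subset of at most five roots. For each root $\beta$ in this subset, choose a simple root $\alpha$ in its support that is not an inversion. Write $\beta-\alpha$ as a sum of as few positive roots as possible.

These summands have pairwise nonnegative inner products, since otherwise two could be merged into one root. Within an irreducible root system, $|\beta-\alpha|^2$ is at most $12$ times the least squared root length. So there are at most $12$ summands.

Let $E$ be spanned by all the roots $\alpha$ and all the summands. Then $\dim E\le65$. For the pattern $w'$ in $E$, the set $\Psi(w')$ contains the dependent subset. So the patterns of rank at most $65$ that are not maximally spherical form a finite forbidden set. ∎
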